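\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CV}{CV}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Islands and singular values of horn maps]{Islands and singular values of horn maps of semi-parabolic H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the horn map of a dissipative semi-parabolic H\'enon map is an Ahlfors island map in the sense of Epstein, with the optimal number of three domains. This strengthens the small island property established by Astorg and Bianchi. We also show that the horn map is never of finite type: its singular values in $\C^*$ form a non-empty perfect set, in which the critical values are dense. As an application, for uncountably many normalizations of the Fatou coordinates, the horn map has infinitely many attracting cycles.
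\end{abstract}

\maketitle

\section{Introduction}

The horn map of a parabolic fixed point records how orbits that leave along a repelling direction come back along an attracting one. It is the central object in the theory of parabolic implosion \cite{DH84,Lav89,Shi98}. For a rational map, the horn map has finitely many singular values. It is therefore a \emph{finite type map} in the sense of Epstein \cite{Eps93} and, like a rational map, it has only finitely many non-repelling cycles.

Bedford, Smillie, and Ueda \cite{BSU17} defined horn maps for semi-parabolic fixed points of dissipative H\'enon maps. Their critical points come from tangencies with the strong stable foliation of the basin. Dujardin and Lyubich \cite{DL15} constructed such tangencies when $|\mathrm{Jac}\, f|<(\deg f)^{-2}$, and used them to create homoclinic bifurcations.

\medskip

Astorg and Bianchi \cite{AB25} compared these horn maps with the two classes introduced by Epstein. The larger class is that of \emph{Ahlfors island maps}, which satisfy a version of the five islands theorem near the boundary of their domain, see Definition \ref{d:island} and \cite{Rem09,RR12,MR12,ABF24}. They proved a weak form of this condition, the \emph{small island property}: each $z_0\in\C^*$ is the centre of a disc, of unspecified radius, on which there are inverse branches with image arbitrarily close to any given boundary point. As for the smaller class, they considered it unlikely that horn maps of H\'enon maps are of finite type in general. In this paper we settle both points.

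\medskip

Let $f$ be a dissipative H\'enon map, or a dissipative composition of H\'enon maps, with a semi-parabolic fixed point of order $2$. Let $\phi\colon\bcal\to\C$ be the incoming Fatou coordinate on its basin, and $\psi^o\colon\C\to\Sigma$ the outgoing Fatou parametrization. The \emph{lifted horn map} $H=\phi\circ\psi^o$ commutes with $\zeta\mapsto\zeta+1$. Through $\zeta\mapsto e^{2\pi i\zeta}$, it induces the \emph{horn map} $h\colon W\to\rs$. By \cite{BSU17}, the open set $W$ contains $0$ and $\infty$, which are fixed. The rest of $W$ is mapped into $\C^*$.

\begin{thm}\label{t:islands}
Let $D$ be a Jordan domain with $\overline D\subset\C^*$. For every domain $U$ meeting $\partial W$ and every connected component $U_0$ of $U\cap W$, there is a domain $\Omega\Subset U_0$ which $h$ maps conformally onto $D$.
\end{thm}

This improves \cite{AB25} in two respects: the domain $D$ is arbitrary, and islands are found in every component of $U\cap W$. The second requirement is part of Epstein's definition, although it is absent from the version stated in \cite{AB25}.

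\begin{coro}\label{c:three}
The horn map $h$ has the $3$ islands property, and does not have the $2$ islands property.
\end{coro}

The general theory of Ahlfors island maps thus applies to $h$. For instance, by \cite{Rem09}, its hyperbolic dimension equals the Hausdorff dimension of its radial Julia set.

The proof of Theorem \ref{t:islands} uses neither Pesin theory nor currents. We follow a Brownian path in $U_0$. If there were no islands, the path would approach $\partial W$ faster than the local dynamics at the fixed point allows.

\medskip

Our second result shows that Corollary \ref{c:three} can never be strengthened to finite type. It requires no further assumption on the Jacobian.

\begin{thm}\label{t:singular}
The singular values of $h$ in $\C^*$ form a non-empty set without isolated points, in which the critical values are dense. In particular, $h$ has uncountably many singular values and is not of finite type.
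\end{thm}

The reason is that $\Sigma$ accumulates on itself. A tangency with the strong stable foliation is reproduced on nearby sheets, with different critical values. The main work is to show that any other singularity also forces tangencies on nearby sheets.

Changing the normalization of the Fatou coordinates replaces $h$, up to conjugacy, by $h_\la:=\la h$ with $\la\in\C^*$. Combining the two theorems, we find that Epstein's finiteness theorem fails in each such family.

\begin{thm}\label{t:sinks}
For every $f$ as above, there are uncountably many $\la\in\C^*$ such that $h_\la$ has infinitely many attracting cycles.
\end{thm}

At the level of lifted horn maps, we prove Theorems \ref{t:islands} and \ref{t:singular} for semi-parabolic points of any order, see Theorems \ref{t:islands-gen} and \ref{t:singular-gen}.

\section{Island properties and hyperbolic discs}

\subsection{Islands and singular values}

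Let $W\subset\rs$ be open and $h\colon W\to\rs$ holomorphic. A \emph{simple island} over a Jordan domain $D$ is a subdomain of $W$ which $h$ maps conformally onto $D$.

\begin{defi}[{\cite[Definition 2.1]{RR12}}]\label{d:island}
The map $h$ has the \emph{$N$ islands property} if the following holds for any $N$ Jordan domains with pairwise disjoint closures and any domain $U$ meeting $\partial W$: every component of $U\cap W$ contains a simple island over one of the $N$ domains. It is an \emph{Ahlfors island map} if this is true for some $N$.
\end{defi}

We use Ahlfors' theorem in the following form.

\begin{thm}[\cite{Ahl35,Ber98}]\label{t:ahlfors}
Given five Jordan domains with pairwise disjoint closures, the meromorphic functions on $\D$ having no simple island over any of them form a normal family.
\end{thm}

A value is \emph{regular} if it has a neighbourhood $D$ such that $h$ maps every component of $h^{-1}(D)$ conformally onto $D$, and \emph{singular} otherwise. The set $S(h)$ of singular values is closed and contains the set $\CV(h)$ of critical values. It is finite for maps of finite type.

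\subsection{Means over hyperbolic circles}

Let $\Omega\subsetneq\C$ be a simply connected domain and $\rho$ the density of its hyperbolic metric. We write $B(\zeta,s)$ for the closed hyperbolic disc of centre $\zeta$ and radius $s$. We write $M_su(\zeta)$ for the mean of a function $u$ on $\partial B(\zeta,s)$ with respect to harmonic measure seen from $\zeta$.

By Koebe's theorems, $\rho\asymp1/\dist(\cdot,\partial\Omega)$, and the oscillation of $\log\rho$ on $B(\zeta,s)$ is bounded in terms of $s$. Since $\log|\pi'|$ is harmonic for a Riemann map $\pi$, we also have
\begin{equation}\label{e:drift}
M_s\log\rho=\log\rho+\kappa,\qquad \kappa=2\log\cosh(s/2)>0 .
\end{equation}

Throughout, $C$ and $c$ denote positive constants which may change from line to line, and $t^-=\max(-t,0)$.

\section{Preliminaries on semi-parabolic H\'enon maps}

\subsection{Global facts}\label{ss:global}

Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbit. The set $K=K^+\cap K^-$ is compact, and the forward orbit of a bounded subset of $K^+$ is bounded \cite{FM89}. The Green functions $G^\pm\geq0$ vanish exactly on $K^\pm$ and satisfy $G^\pm\circ f^{\pm1}=(\deg f)\,G^\pm$.

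We need the following results of Bedford, Lyubich, and Smillie \cite[\S9]{BLS93}, see also \cite[Lemma 5.1]{DL15}. The map $f$ has a saddle periodic point $q$, and $q$ has transverse homoclinic points. A holomorphic disc on which $G^+$ (resp.\ $G^-$) is not harmonic has a transverse intersection with $W^s(q)$ (resp.\ $W^u(q)$).

Consequently, an invariant immersed entire curve in $K^-$ has a transverse intersection with $W^s(q)$. Indeed, on such a curve $G^+$ is non-negative and non-constant, hence not harmonic. The symmetric statement holds in $K^+$.

\subsection{Petals and horn maps}

Let $O$ be a fixed point of order $k+1\geq2$ with multipliers $1$ and $b$, where $0<|b|<1$. Thus $b$ is the Jacobian of $f$. We recall the local theory from \cite{Ued86,Ued91,BSU17} and \cite[\S6]{DL15}. There are coordinates $(x,y)$ at $O$, defined for $|x|$ small and (after rescaling) $|y|\leq3$, in which
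\begin{equation}\label{e:normal}
f(x,y)=\big(x+x^{k+1}+a_0x^{2k+1}+O(x^{2k+2}),\ by+O(x)\big).
\end{equation}
The disc $\{x=0\}$ is part of an invariant immersed entire curve $W^{ss}(O)\subset K^+$. On the sector of opening $2\pi/k$ around an attracting or a repelling direction, we use the coordinate $z=-1/(kx^k)$. It satisfies $z\circ f=z+1+O(1/z)$.

Fix an attracting direction. Put $\nu_j(z)=\re z+j|\im z|$ and, for $R$ large,
\[
P=\{\nu_3(z)\geq R,\ |y|\leq2\}.
\]
The sets $P$ and $P\cap\{|y|\leq1\}$ are forward invariant, and there is $n_0$ such that $|y|\leq1/2$ on $f^{n_0}(P)$. The \emph{basin} $\bcal=\bigcup_n f^{-n}(P)$ is open and disjoint from $\{x=0\}$. The Fatou coordinate is a holomorphic submersion $\phi\colon\bcal\to\C$ with $\phi\circ f=\phi+1$ and
\begin{equation}\label{e:fatou}
\phi=z-c_0\log z+O(1)\quad\text{on }P .
\end{equation}
By Cauchy's estimate, after increasing $R$ we have $|\partial\phi/\partial z-1|\leq1/2$ on $P$.

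Fix also a repelling direction. It carries a curve $\Sigma\subset K^-$, parametrized by an injective immersion $\psi^o\colon\C\to\C^2$ with $f\circ\psi^o(\zeta)=\psi^o(\zeta+1)$. The points $\psi^o(\zeta-n)$ tend to $O$ in that direction, with $\re z\to-\infty$, locally uniformly in $\zeta$. We set $H=\phi\circ\psi^o$.

If $\psi$ is a holomorphic map from a simply connected plane domain to $\C^2$, then \emph{the components of $\psi^{-1}(\bcal)$ are simply connected}. Indeed, a high iterate sends any compact subset of $\bcal$ close to $O$ and into a subset of $P$ which is convex in the coordinates $(x,y)$, so the maximum principle applies.

\subsection{The entrance time}

By \eqref{e:fatou}, we can fix $R'$ such that $\nu_2\circ\phi<R'-1$ on $P\cap\{\nu_3(z)\leq R+5\}$. The set
\[
Q=\{p\in P:\ \nu_1(\phi(p))\geq R',\ |y(p)|\leq1\}
\]
is forward invariant. For $p\in\bcal$, let $n(p)\geq0$ be the first time at which the orbit of $p$ lies in $Q$. This function is locally bounded on $\bcal$.

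\begin{lem}\label{l:ball}
Let $L\subset K^+$ be bounded. There is $C$ such that, for every $p\in L\cap\bcal$, the ball of centre $p$ and radius $e^{-C(1+n(p))}(1+|\phi(p)|)^{-2}$ is contained in $\bcal$, and $|\phi-\phi(p)|\leq1$ on it. Moreover, $\|d\phi_p\|\geq e^{-C(1+n(p))}$.
\end{lem}

\begin{proof}
On $Q$ we have $\nu_3(z)>R+5$, $|z|\asymp1+|\phi|$, and $1\leq|dz/dx|\leq C|z|^2$. For $p\in Q$, the ball of radius $c(1+|\phi(p)|)^{-2}$ therefore lies in $P$, and $\phi-\phi(p)$ is bounded on it by \eqref{e:fatou}. The Schwarz lemma gives the bound $1$ after reducing $c$. We also have $\|d\phi\|\geq c$ on $Q$. The general case follows by pulling back by $f^{n(p)}$, since $Df$ and its inverse are bounded near the forward orbit of $L$.
\end{proof}

Put $\beta=\log(1/|b|)$. We refine $n(p)$ to
\[
\ell(p)=n(p)+\beta^{-1}\log\max\big(|y(f^{n(p)}(p))|,\ |b|/2\big),
\]
so that $n-C\leq\ell\leq n$. The next lemma says that $\ell$ is almost pluriharmonic where it is much larger than $(\re\phi)^-$.

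Fix $\delta_0>0$ such that every ball of radius $\delta_0$ centred on $Q$ lies in the chart, and $y$ varies by at most $|b|/8$ on it. A holomorphic map $\xi\colon\overline\D\to\bcal$ with centre $p=\xi(0)$ is a \emph{small disc} if all the sets $f^j(\xi(\overline\D))$, $j\geq0$, have diameter at most $\delta_0$, and
\begin{equation}\label{e:small}
|\phi\circ\xi-\phi(p)|\leq\tfrac1{10}\big(1+|\im\phi(p)|\big).
\end{equation}

\begin{lem}\label{l:ell}
There are a constant $C$ and, for each $\eps>0$, a constant $J_\eps$ such that every small disc $\xi$ with centre $p$ has the following properties.
\begin{enumerate}
\item $\ell\circ\xi\leq C+\max\big(\ell(p),(\re\phi\circ\xi)^-\big)$.
\item If $\ell(p)\geq J_\eps+(\re\phi(p))^-$, then $\ell\circ\xi$ is uniformly within $\eps$ of a harmonic function whose oscillation is at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n=n(p)$ and $p'\in\xi(\overline\D)$. By \eqref{e:small},
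\begin{equation}\label{e:sectors}
\nu_{j+1}(\phi(f^n(p')))\geq\nu_j(\phi(f^n(p)))-1\qquad(j=0,1).
\end{equation}
On the connected set $f^n(\xi(\overline\D))\subset\bcal$ we thus have $\nu_2\circ\phi\geq R'-1$, and also $|y|<2$. This set meets $P$ and avoids $\partial P$, so it lies in $P$. Hence $n(p')\leq\max(n+n_0,\ R'+1-\re\phi(p'))$, which gives (1).

For (2), assume that $\ell(p)\geq J+(\re\phi(p))^-$, and write $o(1)$ for quantities tending uniformly to $0$ as $J\to\infty$. At points of $P$ where $\nu_1\circ\phi$ is large, $x$ is small. If moreover $|y|\leq|b|/2$ at such a point, then its unique preimage lies in $Q$, by \eqref{e:normal}. Therefore:
\begin{itemize}
\item[($*$)] an orbit which first enters $Q$ at a positive time, at a point where $\nu_1\circ\phi$ is large, does so with $|b|/2<|y|\leq1$.
\end{itemize}
This applies to $p$, since $n\geq J$ and $\re\phi(f^n(p))\geq J$. So $|b|/4\leq|y(f^n(p'))|\leq2$. Also $\nu_1(\phi(f^n(p')))\geq J-1$ by \eqref{e:sectors}.

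Let $n'=n(p')$. Then $n'\leq n+n_0$. Fix $n_1$ with $|b|^{n_1}<|b|/8$. If $n'\leq n-n_1$, then $|y(f^n(p'))|\leq|b|^{n_1}+o(1)$, which is false. Hence $|n'-n|$ is bounded, ($*$) applies to $p'$, and $y(f^{n'}(p'))=b^{n'-n}y(f^n(p'))+o(1)$. It follows that
\[
\ell\circ\xi=n+\beta^{-1}\log|y\circ f^n\circ\xi|+o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:islands}}

We prove a statement about arbitrary holomorphic discs, for any $k\geq1$.

\begin{thm}\label{t:islands-gen}
Let $U\subset\C$ be a disc and $\psi$ a holomorphic map from a neighbourhood of $\overline U$ to $\C^2$. Let $U_0\neq U$ be a component of $U\cap\psi^{-1}(\bcal)$. For every $r>0$ there is $m\in\Z$ such that $g=\phi\circ\psi$ has a simple island over $\D(m,r)$ in $U_0$.
\end{thm}

We begin with two probabilistic lemmas. We refer to \cite{RY99} for the standard properties of Brownian motion.

\begin{lem}\label{l:mart}
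Let $(u_i)$ and $(a_i)$ be real processes adapted to a filtration $(\mathcal F_i)$, with $(a_i)$ non-decreasing and $u_0\leq a_0$. Let $\eps\geq0$, and assume that
\begin{itemize}
\item on $\{u_i>a_i\}$, we have $|u_{i+1}-u_i|\leq C$ and $\mathbb E(u_{i+1}-u_i\mid\mathcal F_i)\leq\eps$;
\item on $\{u_i\leq a_i\}$, we have $u_{i+1}\leq a_{i+1}+C$.
\end{itemize}
Then $u_i\leq a_i+\eps i+o(i)$ almost surely.
\end{lem}

\begin{proof}
Let $S_i$ be the sum of the centred increments of $u$ over the indices $j<i$ with $u_j>a_j$. This is a martingale with bounded increments, so $S_i=o(i)$ almost surely. Summing from the last index $j\leq i$ with $u_j\leq a_j$ gives $u_i\leq a_i+C+\eps i+2\max_{j\leq i}|S_j|$.
\end{proof}

\begin{lem}\label{l:occ}
For a planar Brownian motion $Z$, set
\[
I(t)=\int_0^t\mathbf 1_{\{|\im Z_u|\leq1\}}\,du,\qquad N(t)=1+\max_{u\leq t}(\re Z_u)^- .
\]
Then $\limsup_{t\to\infty}I(t)/N(t)=\infty$ almost surely.
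\end{lem}

\begin{proof}
Both $I$ and $N$ tend to infinity. The upper limit is therefore a tail variable, and is almost surely constant. The processes $I$ and $N$ are independent. By scaling, $I(t)/\sqrt t$ converges in law to twice a Brownian local time, which is positive, and $N(t)/\sqrt t$ converges in law to the modulus of a Gaussian variable. So, for each $A$, the probability that $I(t)>AN(t)$ is bounded below as $t\to\infty$. By Fatou's lemma, the constant is at least $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:islands-gen}]
Suppose that the statement fails for some $r$. The domain $U_0$ is simply connected; let $\rho$ be its hyperbolic density. By Theorem \ref{t:ahlfors}, the functions $g\circ\pi-m$, where $\pi\colon\D\to U_0$ is a Riemann map and $m\in\Z$, form a normal family. Marty's criterion gives
\begin{equation}\label{e:bloch}
|g'|\leq C_0\,\rho\quad\text{on }\{|\im g|\leq1\}.
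\end{equation}
If $|\im g(\zeta)|>1$, then $\im g$ does not vanish on $B(\zeta,1/C_0)$, and Harnack's inequality applies. So $|g'|\leq C(1+|\im g|)\rho$ on $U_0$. The maps $f^j\circ\psi$, $j\geq0$, are uniformly bounded on $U_0$. Hence we can fix $s>0$ such that the restriction of $\psi$ to every $B(\zeta,s)$ is a small disc with centre $\psi(\zeta)$.

Let $X_t$ be a Brownian motion started in $U_0$, and $\tau$ its exit time from $U_0$. The set $U\setminus U_0$ contains a non-degenerate continuum, so the event $E=\{X_\tau\in U\}$ has positive probability. Put $\tau_0=0$ and $\zeta_i=X_{\tau_i}$, where $\tau_{i+1}$ is the first time after $\tau_i$ at which $X$ hits $\partial B(\zeta_i,s)$. By \eqref{e:drift} and the law of large numbers for martingales, almost surely
\begin{equation}\label{e:lln}
\log\rho(\zeta_i)=\kappa i+o(i).
\end{equation}

We apply Lemma \ref{l:mart} twice. First take $u_i=\log^+|g(\zeta_i)|$, with $a_i$ a large constant and $\eps=0$. The hypotheses follow from \eqref{e:small}, and we get $\log^+|g(\zeta_i)|=o(i)$. Next put $m_i=\max_{j\leq i}(\re g(\zeta_j))^-$, and take $u_i=\ell(\psi(\zeta_i))$ and $a_i=m_i+J$. By Lemma \ref{l:ell}, the hypotheses hold for any given $\eps>0$ if $J$ is large. Thus $n(\psi(\zeta_i))\leq m_i+o(i)$.

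On $E$, the points $\zeta_i$ stay away from $\partial U$. Lemma \ref{l:ball} then bounds their distance to $\partial U_0$ from below, and gives
\[
\log\rho(\zeta_i)\leq C\,n(\psi(\zeta_i))+2\log^+|g(\zeta_i)|+O(1)\leq Cm_i+o(i).
\]
Comparing with \eqref{e:lln}, we find that, almost surely on $E$,
\begin{equation}\label{e:left}
m_i\geq ci\quad\text{for all large }i.
\end{equation}

By conformal invariance, $g(X_t)=Z_{\sigma(t)}$ for $t<\tau$, where $\sigma(t)=\int_0^t|g'(X_u)|^2du$ and $Z$ is a planar Brownian motion, on a possibly larger probability space. The variables $\int_{\tau_i}^{\tau_{i+1}}\rho(X_u)^2du$ are independent and identically distributed, with finite mean. By \eqref{e:bloch}, almost surely
\[
I(\sigma(\tau_i))\leq C_0^2\int_0^{\tau_i}\rho(X_u)^2\,du=O(i).
\]
On $E$, \eqref{e:left} gives $N(\sigma(\tau_i))\geq ci$, and in particular $\sigma(\tau_i)\to\infty$. Since $I$ and $N$ are non-decreasing, $I/N$ is bounded almost surely on $E$. This contradicts Lemma \ref{l:occ}.
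\end{proof}

\begin{proof}[Proof of Theorem \ref{t:islands} and Corollary \ref{c:three}]
Since $U$ is connected, $U_0$ has a boundary point in $U\cap\partial W\subset\C^*$. Take a small disc $U'$ around a lift of this point, projecting injectively into $U$. Some component of $U'\cap(\psi^o)^{-1}(\bcal)$ projects into $U_0$, and we apply Theorem \ref{t:islands-gen} to it. We choose $r$ so that $\D(0,r)$ contains a lift of $\overline D$. Restricting and projecting the resulting island gives $\Omega$.

Among three Jordan domains with disjoint closures, one has its closure in $\C^*$. This gives the $3$ islands property. On the other hand, $\partial W\neq\emptyset$ because $\Sigma\not\subset K$. A domain $U\subset\C^*$ contains no island over a neighbourhood of $0$ or of $\infty$, so the $2$ islands property fails.
\end{proof}

\section{Singular values and Theorem \ref{t:singular}}

Theorem \ref{t:singular} is the case $k=1$ of the following statement, read in $\C/\Z$.

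\begin{thm}\label{t:singular-gen}
For any $k\geq1$, the set of singular values of $H$ in $\C$ is the closure of $\CV(H)$. It is non-empty and has no isolated points.
\end{thm}

\subsection{Comparison with an unstable manifold}

Let $q$ be a saddle point, fixed by $F=f^m$, with multipliers $|\la_u|>1>|\la_s|$. Let $\psi\colon\C\to W^u(q)$ be a bijective immersion with $F\circ\psi(\zeta)=\psi(\la_u\zeta)$, and put $g=\phi\circ\psi$. By Theorem \ref{t:islands-gen}, neither $g$ nor $H$ is constant on a component of its domain.

\begin{lem}\label{l:incl}
Let $\psi_1,\psi_2$ be the maps $\psi,\psi^o$ in either order. Near every point of $\C$, the map $\psi_1$ is a uniform limit of maps $\psi_2\circ\alpha_j$, with $\alpha_j$ holomorphic. Moreover, both curves have a transverse intersection with $\{x=0,\ |y|<1/2\}$.
\end{lem}

\begin{proof}
By Section \ref{ss:global}, $\Sigma$ has a transverse intersection with $W^s(q)$. The case $\psi_1=\psi$ is then the inclination lemma.

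Likewise $W^u(q)$ has a transverse intersection with $W^{ss}(O)$. After iterating, it contains a disc $\Delta$ crossing $\{x=0,\ |y|<1/2\}$ transversally. By the first case, so does $\Sigma$.

In the repelling sector, consider $P^-=\{\re z\leq-R_1,\ |y|\leq2\}$ with $R_1$ large. There, $f$ is $C^1$-close to $(z,y)\mapsto(z+1,by)$. Hence the graph transform acts on the holomorphic graphs $y=\chi(z)$ over $\{\re z\leq-R_1\}$ with $|\chi|,|\chi'|\leq1$. Along an orbit in $P^-$, the vertical distance to the successive graphs is multiplied at each step by at most $(1+|b|)/2$. The disc $\Delta$ contains such a graph. Its transforms therefore converge to every piece of $\Sigma$ whose backward orbit stays in $P^-$. Keeping the times divisible by $m$ and applying an iterate of $F$, we obtain the case $\psi_1=\psi^o$.
\end{proof}

The next argument is a version of \cite[Lemma 6.4]{BLS93}.

\begin{lem}\label{l:perfect}
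The sets $\CV(H)$ and $\CV(g)$ have the same closure, which has no isolated points.
\end{lem}

\begin{proof}
It suffices to show that a critical value $v$ of $\phi\circ\psi_1$ is a limit of critical values of $\phi\circ\psi_2$ different from $v$. Take local coordinates $(\phi-v,w)$ centred at the point of tangency. The first curve is a graph $\phi-v=\chi(w)$, where $\chi$ has a zero of order $d\geq2$ at $0$. By Lemma \ref{l:incl}, the second curve contains the graphs of functions $\chi_j\to\chi$. Since the curves are disjoint, $\chi_j-\chi$ does not vanish.

Near $0$, the function $\chi_j$ has $d$ zeros and $d-1$ critical points, counted with multiplicity. If all these critical points were zeros, there would be a single zero, of order $d$. If this happened for infinitely many $j$, we could write $\chi_j=\eta_j^d$ and $\chi=\eta^d$ with $\eta_j\to\eta$. By Hurwitz's theorem, $\eta_j-e^{2\pi i/d}\eta$ would vanish somewhere, and so would $\chi_j-\chi$. Hence $\chi_j$ has a non-zero critical value, which tends to $0$.
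\end{proof}

\subsection{Singular values are limits of critical values}

\begin{prop}\label{p:cover}
Let $0<r_0<1/100$, and assume that $D'=\D(z_0,4r_0)$ contains no critical value of $g$. Then $g$ maps every component of $g^{-1}(\D(z_0,r_0))$ conformally onto $\D(z_0,r_0)$.
\end{prop}

If this fails, we will find a path in $W^u(q)$ along which $g'$ is doubly exponentially small. As there are no critical points, the same must hold on nearby sheets of $W^u(q)$. This will contradict the contraction of volume.

\begin{proof}
Let $\Omega$ be a component of $g^{-1}(D')$ and $\rho$ its hyperbolic density. It is simply connected by the maximum principle, $0\notin\Omega$, and $\psi(\Omega)\subset K$. By the Schwarz lemma, $|g'|\leq\rho/10$. Fix $s<r_0$ such that $\psi$ restricts to a small disc on each $B(\zeta,s)$. Distances in $\Omega$ are hyperbolic unless stated otherwise. Set
\[
\Omega_1=\{\zeta\in\Omega:|g(\zeta)-z_0|\leq3r_0\},\qquad \Lambda(\zeta)=1+n(\psi(\zeta))+\log^+|\zeta| .
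\]
By Lemma \ref{l:ell}(1) and Koebe's theorem, $\ell\circ\psi$, $\log^+|\zeta|$ and $\Lambda$ have bounded oscillation on the discs $B(\zeta,s)$.

Write $\psi(\zeta)=F^j(\psi(\la_u^{-j}\zeta))$, with $|\la_u^{-j}\zeta|\leq1$ and $j\leq C\Lambda$. This shows that $\psi$ is $e^{C\Lambda}$-Lipschitz on $\D(\zeta,e^{-C\Lambda})$. Together with Lemma \ref{l:ball}, it gives
\begin{equation}\label{e:poly}
e^{-C\Lambda}\leq\|\psi'\|,\ \|d\phi_{\psi}\|,\ \rho\leq e^{C\Lambda}\quad\text{on }\Omega_1 .
\end{equation}
In particular, the sublevel sets of $\Lambda$ in $\Omega_1$ are relatively compact in $\Omega$.

Put $\theta=\log(\rho/|g'|)\geq1$. On each $B(\zeta,2s)$, this function is harmonic up to a bounded error. Harnack's inequality gives
\begin{equation}\label{e:harnack}
\theta\leq C\theta(\zeta)\ \text{ on }B(\zeta,s),\qquad |g''/g'|\leq C\rho\,\theta .
\end{equation}

\medskip
\noindent\emph{Step 1. There is a function $V$ on $\Omega$, with bounded oscillation on the discs $B(\zeta,s)$, such that $M_sV\leq V-1$ on $\Omega$ and $\Lambda\leq V\leq C\Lambda$ on $\Omega_1$.}

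Let $\omega_J(t)=\sqrt{J^2+t^2}$, and let $u$ be either $\ell\circ\psi$ or $\log^+|\zeta|$. We have $|\omega_J'(t)|\leq\min(1,|t|/J)$ and $0<\omega_J''\leq1/J$, so
\[
M_s(\omega_J\circ u)-\omega_J\circ u\leq\min(1,|u|/J)\,|M_su-u|+C/J .
\]
The function $|M_su-u|$ is bounded, and tends to $0$ as $u\to\infty$ by Lemma \ref{l:ell}(2). Hence the right-hand side tends uniformly to $0$ as $J\to\infty$. By \eqref{e:drift} and \eqref{e:poly}, we can take
\[
V=\tfrac2\kappa\big(A_0\,\omega_J(\ell\circ\psi)+A_0\,\omega_J(\log^+|\zeta|)-\log\rho\big),
\]
choosing first $A_0$ and then $J$ large.

\medskip
\noindent\emph{Step 2. There is $r\in(r_0,2r_0)$ such that $\theta\leq C\Lambda$ within distance $2s$ of the set $\Gamma=\{\zeta\in\Omega:|g(\zeta)-z_0|=r\}$.}

Consider the set of $\zeta\in\Omega_1$ with $j\leq\Lambda<j+1$ and $\theta\geq A_1j$. By \eqref{e:poly} and a comparison of Euclidean areas, it is covered by at most $e^{Cj}$ discs $B(\zeta,s)$ centred on it. By \eqref{e:harnack}, the image of each of them under $g$ has diameter at most $Ce^{-cA_1j}$. For $A_1$ large, the sum of all these diameters over all $j$ is finite. Thus, for almost every $r$, the circle $\partial\D(z_0,r)$ meets only finitely many of the images. For such an $r$ we have $\theta\leq C\Lambda$ on $\Gamma$, and \eqref{e:harnack} extends this bound to the $2s$-neighbourhood of $\Gamma$.

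\medskip

Let $D=\D(z_0,r)$ and let $T\subset\Omega$ be a component of $g^{-1}(D)$. It is simply connected, and its $10s$-neighbourhood lies in $\Omega_1$. It suffices to prove that $g\colon T\to D$ is an isomorphism. Assume that it is not.

\medskip
\noindent\emph{Step 3. We have $\theta\leq e^{C\Lambda}$ on $T$.}

By Step 1, from any point we can make a step of length $s$ which decreases $V$ by at least $1$. Since $V>0$ on $T$, every $\zeta\in T$ is joined, by at most $V(\zeta)$ such steps through points of $T$, to a point within distance $s$ of $\Gamma$. Apply Step 2 at that point, and \eqref{e:harnack} along the chain.

\medskip
\noindent\emph{Step 4. There is a path $\gamma\colon[0,\infty)\to\Omega$ of hyperbolic speed $s$, with $\gamma(i)\in T$ for all integers $i\geq0$, such that for large $t$}
\begin{equation}\label{e:path}
|g'(\gamma(t))|\leq\exp(-e^{ct}),\qquad \Lambda(\gamma(t))\asymp n(\psi(\gamma(t)))\asymp t,\qquad|\gamma'(t)|\leq e^{o(t)} .
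\end{equation}

Let $u=\log(\rho_T/g^*\rho_D)$, where $\rho_T$ and $\rho_D$ are the hyperbolic densities of $T$ and $D$. By the Schwarz--Pick lemma and our assumption, $u>0$ on $T$. Moreover $\Delta u=\rho_T^2-(g^*\rho_D)^2\geq0$. Since $g$ is locally univalent, $u$ tends to $0$ at each point of $\partial T\cap\Omega$. Extended by zero, $u$ is thus subharmonic on $\Omega$. For $\zeta\in T$, the disc $B(\zeta,\dist(g(\zeta),\partial D))$ lies in $T$. So $\rho_T\leq C\rho/\dist(g,\partial D)$, and $u\leq\theta+C$.

For small $\eta>0$, Step 1 gives $M_se^{\eta V}\leq(1-\eta/2)e^{\eta V}$, whereas $M_su\geq u$. Starting from any $\zeta_0\in T$, we can therefore choose $\zeta_{i+1}\in\partial B(\zeta_i,s)$ so that $ue^{-\eta V}$ is multiplied by at least $(1-\eta/2)^{-1}$ at each step. All the $\zeta_i$ lie in $T$, and $\theta(\zeta_i)\geq e^{ci}$ for large $i$. Let $\gamma$ be the piecewise geodesic with $\gamma(i)=\zeta_i$. We have $\Lambda(\gamma(t))\leq Ct$ by bounded oscillation, and $\Lambda(\gamma(t))\geq ct$ by Step 3. The bound on $g'$ follows from \eqref{e:poly} and \eqref{e:harnack}.

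Finally, $g(\la_u\zeta)=g(\zeta)+m$, so the domains $\la_u^j\Omega$ are pairwise disjoint. Hence $\Omega$ has finite area for the metric $|d\zeta/\zeta|$. As $\gamma$ leaves every compact subset of $\Omega$, the area of $B(\gamma(t),s)$ for this metric tends to $0$. By Koebe's theorem, $\gamma'/\gamma\to0$. So $\log^+|\gamma(t)|=o(t)$, and the rest of \eqref{e:path} follows.

\medskip
\noindent\emph{Step 5. Nearby sheets.}

After rescaling $\psi$, take coordinates $(\zeta,w)$ near $q$ in which $\psi(\zeta)=(\zeta,0)$ for $|\zeta|\leq1$ and $W^s_{\rm loc}(q)=\{\zeta=0\}$. Iterating a disc through a transverse homoclinic point, we get graphs $w=\chi_j(\zeta)$ over $\overline\D$, contained in $W^u(q)$ and disjoint from $\{w=0\}$, each being the graph transform of the previous one. We have $w\circ F=w(\la_s+O(|\zeta|+|w|))$, and $|\zeta|+|w|$ has bounded sum along the orbit segments involved. Hence $|\chi_j|\asymp|\la_s|^j$.

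Let $A$ be a large integer. Below, $N$ is large in terms of $A$, and the constants depend on neither. Put $\eps=|\la_s|^{AN}$ and
\[
\psi_N(\zeta)=F^N\big(\la_u^{-N}\zeta,\ \chi_{AN}(\la_u^{-N}\zeta)\big),\qquad g_N=\phi\circ\psi_N .
\]
Let $c_1=\frac12\log|\la_u|$ and $T_N=\{\zeta\in T:V(\zeta)\leq c_1N\}$. On the $10s$-neighbourhood of $T_N$ we have $|\zeta|\leq|\la_u|^N$ and $\Lambda\leq CN$. The first two derivatives of $F^N$ are at most $e^{CN}$ within Euclidean distance $e^{-CN}$ of $K$, and $\det DF^N=(\la_u\la_s)^N$. On that neighbourhood of $T_N$, Taylor's formula and Lemma \ref{l:ball} thus give, for $A$ large,
\begin{gather}
\|\psi_N-\psi\|\leq e^{CN}\eps,\qquad|\det(\psi',\psi_N-\psi)|\asymp|\la_s|^N\eps,\label{e:det}\\
g_N-g=d\phi_\psi(\psi_N-\psi)+O(e^{CN}\eps^2)=O(e^{CN}\eps).\label{e:taylor}
\end{gather}
In particular $g_N$ takes its values in $D'$ there. Since $\psi_N$ parametrizes a disc of $W^u(q)$, it follows that $g_N'$ does not vanish there. So $\theta_N=\log(\rho/|g_N'|)\geq1$ satisfies the analogue of \eqref{e:harnack} within distance $s$ of $T_N$, and
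\[
E_N=\frac{g_N''}{g_N'}-\frac{g''}{g'}=\Big(\log\frac{g_N'}{g'}\Big)'
\]
is holomorphic near that set.

Within distance $2s$ of both $T_N$ and $\Gamma$, Step 2 gives $|g'|\geq e^{-CN}$. By \eqref{e:taylor} and Cauchy's estimates, $|g_N'/g'-1|\leq e^{CN}\eps$ there, and so $\theta_N\leq CN$. The chains of Step 3 which start in $T_N$ remain in $T_N$. Hence $\theta$ and $\theta_N$ are at most $e^{CN}$ on $T_N$. We conclude that, on the $s$-neighbourhood of $T_N$,
\[
|E_N|\leq e^{C_1N}\ \text{ everywhere},\qquad|E_N|\leq e^{C_1N}\eps\ \text{ within distance $s$ of }\Gamma .
\]
On this neighbourhood, the function
\[
v=\log|E_N|-C_1N-\Big(1-\frac V{c_1N}\Big)\log\eps
\]
is therefore bounded above, and non-positive outside $T_N$. On $T_N$, Step 1 gives $M_sv\geq v+|\log\eps|/(c_1N)$. Thus its supremum cannot be positive.

Fix $c_2>0$ such that $V\leq c_1N/2$ on $\gamma([0,c_2N])$ for large $N$. On this arc $|E_N|\leq e^{C_1N}\sqrt\eps$, and the Euclidean length of the arc is at most $e^{CN}$. Also $g_N'/g'\to1$ at $\gamma(0)$. For $A$ large, integration shows that $|g_N'|\leq2|g'|$ on the arc. By \eqref{e:path}, both derivatives are at most $\eps^2$ on $\gamma([\sqrt N,c_2N])$. Hence
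\begin{equation}\label{e:const}
g_N-g\ \text{ is constant up to }O(e^{CN}\eps^2)\text{ on }\gamma([\sqrt N,c_2N]).
\end{equation}

\medskip
\noindent\emph{Step 6. The contradiction.}

At $\gamma(t)$, define $a(t)\in\C$ by requiring that $d\phi_\psi$ and $a(t)\det(\psi',\cdot)$ agree on the line orthogonal to $\psi'$. Then
\begin{equation}\label{e:form}
d\phi_\psi=a(t)\det(\psi',\cdot)+O(|g'|/\|\psi'\|).
\end{equation}
By \eqref{e:poly} and \eqref{e:path}, the error is doubly exponentially small, and $e^{-Ct}\leq|a(t)|\leq e^{Ct}$ for large $t$. For $A$ large and $t\in[\sqrt N,c_2N]$, formulas \eqref{e:det}, \eqref{e:taylor} and \eqref{e:form} give
\[
|(g_N-g)(\gamma(t))|\asymp|a(t)|\,|\la_s|^N\eps .
\]
By \eqref{e:const}, we get $|a(t)|\asymp|a(\sqrt N)|$ on this interval. Taking $N=\lceil t/c_2\rceil$, we obtain the improved bound $|a(t)|\geq e^{-C\sqrt t}$.

Now let $j=O(t)$ be such that $p=f^j(\psi(\gamma(t)))\in Q$. Since $\phi\circ f^j=\phi+j$ and $\det Df^j=b^j$, formula \eqref{e:form} becomes
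\[
d\phi_p=a(t)\,b^{-j}\det\big((f^j\circ\psi)',\cdot\big)+o(1).
\]
By Lemma \ref{l:ball}, $\|d\phi_p\|\leq Cj^2$. With \eqref{e:path}, this yields
\begin{equation}\label{e:speed}
\|(f^j\circ\psi\circ\gamma)'(t)\|\leq|b|^je^{o(t)} .
\end{equation}

Fix $L>1$. For $t_0$ large, let $j=n(\psi(\gamma(t_0)))+n_0$, so that $j\asymp t_0$. The curve $f^j\circ\psi\circ\gamma\colon[t_0,Lt_0]\to\bcal$ starts in $Q\cap\{|y|\leq1/2\}$. Along it $\phi=j+O(1)$, so it can only leave $Q$ through $\{|y|=1\}$. By \eqref{e:speed}, its speed is exponentially small in $t_0$ as long as it is in $Q$. It therefore never leaves $Q$, and $n(\psi(\gamma(Lt_0)))\leq j\leq Ct_0$. For $L$ large, this contradicts \eqref{e:path}.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:singular-gen}}

Let $z_0\notin\overline{\CV(H)}$. By Lemma \ref{l:perfect} and Proposition \ref{p:cover}, there is a disc $D$ centred at $z_0$ such that $g$ maps every component of $g^{-1}(D)$ conformally onto $D$. We show that the same holds for $H$.

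Let $T$ be a component of $H^{-1}(D)$. Near a point of $T$, write $\psi^o=\lim\psi\circ\alpha_j$ as in Lemma \ref{l:incl}. Composing $\psi$ with inverse branches of $g$, we get holomorphic sections $\sigma_j\colon D\to K\cap\bcal$ of $\phi$ whose images contain the discs $\psi\circ\alpha_j$. A subsequence converges to a map $\sigma\colon D\to K$. By Lemma \ref{l:ell}(1), the functions $\ell\circ\sigma_j$ are locally uniformly bounded. So $\sigma(D)\subset\bcal$ by Lemma \ref{l:ball}, and $\phi\circ\sigma=\mathrm{id}$. By the identity theorem, $\sigma\circ H=\psi^o$ on $T$. Hence $H$ is injective on $T$, and $H(T)$ is simply connected.

Suppose that $H(T)\neq D$. The inverse $\iota$ of $H|_T$ tends to infinity at every $z_1\in D\cap\partial H(T)$. Indeed, a finite cluster value $\zeta$ would satisfy $\psi^o(\zeta)=\sigma(z_1)$, so that $\zeta\in T$ and $H(\zeta)=z_1$. By Rad\'o's theorem, $1/\iota$ extended by zero is holomorphic near $z_1$. So $z_1$ is an isolated point of the complement of $H(T)$, which contradicts simple connectivity. Thus $z_0$ is a regular value.

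By Lemma \ref{l:perfect}, it only remains to see that $H$ has a singular value in $\C$. Its domain is non-empty, by the last assertion of Lemma \ref{l:incl}. Each component is a simply connected proper subdomain of $\C$, and so cannot be a covering space of $\C$. \qed

\section{Infinitely many attracting cycles and Theorem \ref{t:sinks}}

We return to $k=1$. We use one critical value to create an attracting cycle, while keeping a nearby one free to bifurcate, and we conclude by Baire's theorem as in Newhouse's work \cite{New74}. The first perturbation below follows the shooting lemma of \cite{AB25}, and the rescaling follows McMullen \cite{McM00}.

\subsection{Two lemmas}

\begin{lem}\label{l:pole}
There is $w_*\in\partial W$ with the following property. On every disc $D\Subset\C^*$ there are inverse branches $\iota_n$ of $h$, for all large $n$, such that $\iota_n\to w_*$ and $n^2\iota_n'$ converges uniformly to a function without zeros.
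\end{lem}

\begin{proof}
Let $w_*$ correspond to the transverse intersection of $\Sigma$ with $\{x=0\}$ given by Lemma \ref{l:incl}. There $x$ is a local coordinate on $\Sigma$. In terms of $z=-1/x$, we have $H=z-c_0\log z+O(1)$ on a right half-plane, so $dH/dz\to1$ as $\re z\to\infty$. If $\tilde D$ is a lift of $D$, Rouch\'e's theorem gives an inverse branch of $H$ on $\tilde D+n$ with $z=n+O(\log n)$. We conclude since $dx/dz=z^{-2}$.
\end{proof}

\begin{lem}\label{l:poly}
For every $d\geq2$ there is $r\in(0,1)$ such that, whenever $|t|=r$, the orbit of $\mu+t$ under $Z\mapsto Z^d+\mu$ is unbounded for some $\mu$ with $|\mu|<1/10$.
\end{lem}

\begin{proof}
The conclusion is open in $t$, so by compactness it suffices to prove it for $|t|=1$. Let $Z_j(\mu)$ be the orbit, with $Z_0=\mu+t$. If it is bounded for all $|\mu|<1/10$, it stays in $\{|Z|\leq2\}$, and the derivatives $Z_j'(0)$ are bounded. Now $Z_1'(0)=d\,t^{d-1}+1$ and $|Z_{j+1}'(0)|\geq d|Z_j'(0)|-1$. This forces $|Z_1'(0)|\leq1$, that is, $d=2$ and $t=-1$. In that case take $\mu>0$ small. Then $|\mu+t|=1-\mu$ exceeds the larger real fixed point $1-\mu-\mu^2+O(\mu^3)$, and the orbit escapes.
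\end{proof}

\subsection{Proof of Theorem \ref{t:sinks}}

For $v\in\CV(h)\cap\C^*$, put $v_j(\la)=h_\la^j(\la v)$ wherever this is defined. Let $\mathcal A$ be the set of $\la_0\in\C^*$ such that, for some $v$ and $j\geq0$, the function $v_j$ is defined and non-constant near $\la_0$, and $v_j(\la_0)\in\partial W$. It is non-empty, by Theorem \ref{t:singular} and the case $j=0$. Since the components of the domain of $H$ are simply connected, $\partial W$ has no isolated points. Hence neither has $\mathcal A$.

\begin{prop}\label{p:dense}
For every $\la_0\in\mathcal A$ and $\eps>0$, there is $\la\in\mathcal A$ within $\eps$ of $\la_0$ such that $h_\la$ has an attracting periodic point within $\eps$ of $w_*$.
\end{prop}

Having such a periodic point is an open condition on $\la$. By Baire's theorem, for $\la$ in a residual subset of the perfect set $\overline{\mathcal A}\cap\C^*$, the attracting periodic points of $h_\la$ accumulate at $w_*\notin W$. So the proposition implies Theorem \ref{t:sinks}.

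\begin{proof}[Proof of Proposition \ref{p:dense}]
Choose $v$ and $j$ for $\la_0$, with $j$ minimal. Then no $v_i$ with $i<j$ is identically equal to a critical point. Moving $\la_0$ slightly in $v_j^{-1}(\partial W)$, we may assume that $v_j'(\la_0)\neq0$ and $h'(v_i(\la_0))\neq0$ for all $i<j$.

By Theorem \ref{t:islands}, on a fixed disc around $w_*/\la_0$ there are inverse branches $\iota$ of $h$ arbitrarily close to the constant $v_j(\la_0)$. The equation $v_j(\la)=\iota(w_*/\la)$ then has a simple root $\la_*$ close to $\la_0$. Thus the map $\Psi(\la,w)=h_\la^{j+1}(\la w)$ satisfies $\Psi(\la_*,v)=w_*$, and its partial derivatives $\Psi_\la,\Psi_w$ at $(\la_*,v)$ are non-zero.

Write $h(w)=v+a(w-w_0)^d+\cdots$ near a critical point $w_0$, with $a\neq0$ and $d\geq2$. Let $\iota_n$ be the branches given by Lemma \ref{l:pole} around $w_0/\la_*$. By Hurwitz's theorem, there are $\la_n\to\la_*$ with $\Psi(\la_n,v)=\iota_n(w_0/\la_n)$. Choose $\delta_n$ such that
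\[
\la_*\Psi_w\,a\,\delta_n^{d-1}=\iota_n'(w_0/\la_*).
\]
Then $\delta_n\to0$ and $|\delta_{n+1}/\delta_n|\to1$. We use the parameter $\mu$ defined by $\la=\la_n+a\delta_n^d\mu\,\Psi_w/\Psi_\la$. Uniformly for bounded $\mu$ and $Y$, Taylor's formula gives
\begin{equation}\label{e:rescale}
h_\la\big(\Psi(\la,v+a\delta_n^dY)\big)=w_0+\delta_n(\mu+Y+o(1)).
\end{equation}
In the coordinate $Z=(w-w_0)/\delta_n$, the return map $h_\la^{j+3}$ therefore converges to $Z^d+\mu$. For large $n$ and $\mu\in\Pi=\D(0,1/10)$, it maps $\{|Z|\leq1/2\}$ into its interior, and so has an attracting fixed point there. The corresponding cycle of $h_\la$ passes close to $w_*$. It remains to find arbitrarily large $n$ for which $\Pi$ contains a parameter of $\mathcal A$.

By Theorem \ref{t:singular}, there are critical values $\tilde v\neq v$ tending to $v$. Since $|\delta_{n+1}/\delta_n|\to1$, we can pair a sequence of them with integers $n\to\infty$ so that $(\tilde v-v)/(a\delta_n^d)\to t$, where $|t|=r$ is as in Lemma \ref{l:poly}. By \eqref{e:rescale}, the point $\tilde v_{j+2}(\la)$ has coordinate $Z=\mu+t+o(1)$. Consider its orbit under the return map. Let $\Pi_0$ be the set of $\mu\in\Pi$ for which this orbit enters $\{|Z|<1/2\}$ without leaving $\{|Z|<2\}$. Let $\Pi_1$ be the set for which it leaves $\{|Z|\leq2\}$. These sets are open and disjoint. For large $n$, we have $0\in\Pi_0$, and $\Pi_1\neq\emptyset$ by Lemma \ref{l:poly}.

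Suppose that $\Pi$ contains no parameter of $\mathcal A$. All the $\tilde v_i$ lie in $W$ at $\mu=0$. By induction and connectedness, they are defined on all of $\Pi$, with values in $W$. They form a normal family by Montel's theorem. The orbit above converges to the attracting fixed point on $\Pi_0$, hence on all of $\Pi$ by Vitali's theorem. So $\Pi=\Pi_0\cup\Pi_1$, which contradicts the connectedness of $\Pi$.
\end{proof}

\end{document}
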